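\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylemma}[thm]{Key-Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fp}{\mathfrak{p}}
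\newcommand{\FP}{\mathfrak{P}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\FL}{\mathfrak{L}}
\renewcommand{\phi}{\varphi}

\title{Frobenius fields of Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
At every place of good reduction the Frobenius endomorphism of a Drinfeld module
generates a field, and the Lang--Trotter problem asks how often a given field
occurs. For a Drinfeld module of generic characteristic and rank $r\ge2$ without
extra endomorphisms we show that a given field occurs at $O(q^{(1-1/(r+2))n})$
places of degree $n$. The bound is uniform in the field and holds in every
characteristic. In rank two it lowers the exponents $4/5$ and $7/8$ of Cojocaru
and David to $3/4$. We prove the same bound for the number of supersingular
places. These are upper bounds only; the Lang--Trotter conjecture itself is not
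settled here.
\end{abstract}

\section*{Introduction}

Let $E$ be an elliptic curve over $\BQ$ without complex multiplication. At a
prime of good reduction its Frobenius endomorphism generates an imaginary
quadratic field. Lang and Trotter \cite{LT} conjectured that each such field
occurs for about $c\sqrt x/\log x$ of the primes up to $x$. Upper bounds have been
obtained from the square sieve \cite{CFM} and, following a suggestion of Serre,
from Galois representations which combine the torsion of $E$ with the class field
theory of the quadratic field \cite{CD1}. Along the second line Zywina \cite{Zy1}
reached the exponent $4/5$ under the generalized Riemann hypothesis.

The question can be asked for Drinfeld modules, and there the rank is no longer
restricted to two. Let $A$ be the coefficient ring and $K$ its field of fractions.
Let $\phi$ be a Drinfeld $A$-module of rank $r\ge2$ and generic characteristic over
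a finite extension $L$ of $K$, with $\End_{\bar L}(\phi)=A$. For a finite extension
$F$ of $K$ let $\Pi(F;n)$ be the number of places $\Fp$ of $L$ of degree $n$ at which
the Frobenius endomorphism $\pi_\Fp$ generates a field isomorphic to $F$. We write
$x=q^n$.

For $r=2$, $A=\BF_q[T]$, $L=K$ and odd $q$, Cojocaru and David \cite{CD2} bounded
$\Pi(F;n)$, up to logarithmic factors, by $x^{4/5}$ with a constant depending on $F$,
and by $x^{7/8}$ uniformly in $F$. We know of no better published exponents, and of
no published bound of this kind in higher rank. For the companion problem of a
prescribed trace of Frobenius, David \cite{Da} obtained a power saving in every
rank, and Zywina \cite{Zy2} obtained the exponent $1-1/r^2$. Since supersingular
places of residue degree one have trace zero, this also bounds their number.

\medskip

The main result of this article, Theorem~\ref{ThmMain}, is the estimate
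\[
\Pi(F;n)\;\ll\;\frac{x^{\,1-\frac1{r+2}}}{(h_F\,n)^{\frac r{r+2}}}\;+\;n^{r(r-1)}\,x^{1/2}.
\]
Here $h_F$ is the class number of the integral closure of $A$ in $F$, and the
implied constant depends only on $A$, $L$ and $\phi$. There is no restriction on $q$,
and $F$ may be inseparable over $K$. In rank two the exponent is $3/4$. In
Theorem~\ref{ThmSS} we obtain the exponent $1-1/(r+2)$ for supersingular places as
well, which improves on $1-1/r^2$ for all $r\ge3$.

These results fall short of the conjecture, which in rank two predicts the
exponent $1/2$. We prove no lower bound for $\Pi(F;n)$.

\smallskip

To explain the proof, suppose that $F/K$ is separable and choose a prime $\Fl$ of $A$
which splits completely in $F$, with $\ell=\#A/\Fl$. If $K(\pi_\Fp)\cong F$, the
eigenvalues of Frobenius on $\phi[\Fl]$ are the residues of $\pi_\Fp$ at the primes
above $\Fl$. So Frobenius fixes a complete flag. On the curve which parametrizes such
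flags the eigenvalues become characters. Up to units, the residues of $\pi_\Fp$ are
values of ray class characters of $F$. The condition that the two agree defines a
\emph{subgroup} of index about $h_F\,\ell^{\,r-1}$ in an abelian group. We divide by
the whole of this subgroup. What remains is to count rational points on a single
curve, and Weil's bound does this with an error of about $\ell^{\,r(r-1)/2}\sqrt x$.

Several ingredients are taken from earlier work. Passing to subgroups and
quotients in the Chebotarev theorem goes back to Serre \cite{Se1}. Murty, Murty and
Saradha \cite{MMS} used the Borel subgroup of $\GL_2$, and obtained the exponent $3/4$
for trace zero under the generalized Riemann hypothesis. Ray class fields are used
in \cite{CD1}, \cite{CD2} and \cite{Zy1}; the last paper also has a saving in terms of
the class number and is the closest to ours. Our gain comes from the larger subgroup
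by which we divide, and from using all $r-1$ independent relations at once.

\smallskip

In Section~\ref{SectFrob} we collect the properties of Frobenius fields that we need
and find primes which split in them. Section~\ref{SectTors} treats the Galois groups
and the ramification of torsion fields. The counting is done in
Section~\ref{SectKey}. We apply it to Frobenius fields in Section~\ref{SectMain} and to
supersingular places in Section~\ref{SectSS}. In Section~\ref{SectEx} we use the factor
$h_F$ to count distinct Frobenius fields in rank two. An appendix reviews differents
and the form of Weil's bound that we use.

\section{Frobenius Fields}\label{SectFrob}

In this section we fix the notation. We then show that at most places the Frobenius
endomorphism generates a prime ideal, in a field of small genus.

\subsection{Definitions}

Let $C$ be a smooth, projective, geometrically irreducible curve over the field
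$\BF_q$ of characteristic $p$. Let $K$ be its function field, $\infty$ a place of $K$,
and $A\subset K$ the ring of functions with no pole outside $\infty$. For a finite
extension $M$ of $K$ we denote by $g_M$ its genus and by $c_M$ the degree of its constant
field over $\BF_q$. We write $G_M$ for its absolute Galois group and $G_M^0\subset G_M$
for the subgroup fixing $\bar\BF_q$. \emph{Degrees of places and divisors are always
taken over $\BF_q$.} Frobenius elements are arithmetic. For a finite separable
extension $M/E$ of such fields we put
\[
\delta(M/E)\;:=\;\frac{\deg(\text{different of }M/E)}{[M:E]}\,.
\]
The rules for computing with $\delta$ are recalled in Lemma~\ref{LemDelta}.

Throughout, $L$ is a finite extension of $K$ and $\phi\colon A\to L\{\tau\}$ is a
Drinfeld module of rank $r\ge2$ whose characteristic homomorphism is the inclusion
$A\subset L$. We assume that $\End_{\bar L}(\phi)=A$. For an integer $n\ge1$ we set
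\[
x:=q^n,\qquad N:=r(r-1)/2.
\]
All implied constants depend only on $A$, $L$ and $\phi$.

We call a place $\Fp\nmid\infty$ of $L$ \emph{good} if every $\phi_a$ with $a\ne0$ has
$\Fp$-integral coefficients and a $\Fp$-unit as its leading coefficient. All but
finitely many places are good. For a good place, $\pi_\Fp$ denotes the Frobenius
endomorphism of the reduction of $\phi$, and $K(\pi_\Fp)$ is the \emph{Frobenius field}.
For a non-zero prime $\Fl$ of $A$ we put $k_\Fl:=A/\Fl$ and let
$\rho_\Fl\colon G_L\to\GL_r(k_\Fl)$ be the representation on $\phi[\Fl]$.

The following facts are due to Drinfeld and Gekeler; cf.~\cite{Ge} and
\cite[\S4.12]{Go}.

\begin{prop}\label{PropFinite}
Let $\Fp$ be a good place, $\wp$ the prime of $A$ below it, and $f$ the residue degree
of $\Fp$ over $\wp$.
\begin{enumerate}
\item The element $\pi_\Fp$ is integral over $A$, and $K(\pi_\Fp)$ is a field with
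exactly one place above $\infty$.
\item A power $P_\Fp\in A[X]$ of the minimal polynomial of $\pi_\Fp$ has degree $r$, and
$P_\Fp(0)$ generates $\wp^f$.
\item For $\Fl\ne\wp$ the representation $\rho_\Fl$ is unramified at $\Fp$, and
$\rho_\Fl(\Frob_\Fp)$ has characteristic polynomial $P_\Fp\bmod\Fl$.
\item The reduction at $\Fp$ is supersingular if and only if some positive power of
$\pi_\Fp$ lies in $A$.
\end{enumerate}
\end{prop}

\begin{Def}
For a finite extension $F$ of $K$ we let $\Pi(F;n)$ be the number of good places $\Fp$ of
degree $n$ such that $K(\pi_\Fp)$ is $K$-isomorphic to $F$. We let $h_F$ be the class
number of the integral closure of $A$ in $F$.
\end{Def}

\subsection{Primitive Places}

We call a good place \emph{primitive} if $f=1$. A good place of degree $n$ which is not
primitive lies above a prime of degree at most $n/2$. Hence
\begin{equation}\label{EqImprim}
\#\{\text{good places of degree $n$ which are not primitive}\}\;\ll\;\sqrt x\,.
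\end{equation}

For a finite extension $F/K$ let $F_0$ be its maximal separable subextension, and let
$\CO$ be the integral closure of $A$ in $F_0$. We write $[F:F_0]=p^i$ and $[F_0:K]=s$.
Since $F$ is a function field in one variable over a perfect field, we have
$F_0=F^{p^i}$. So the $p^i$-th power map is an isomorphism from the integral closure of
$A$ in $F$ onto $\CO$, and $h_F=\#\Cl(\CO)$.

\begin{lemma}\label{LemPrim}
Let $\Fp$ be a primitive place of degree $n$ above $\wp$. Put $F=K(\pi_\Fp)$ and
$\varpi=\pi_\Fp^{p^i}\in\CO$.
\begin{enumerate}
\item We have $sp^i=r$, and $\varpi\CO$ is a prime ideal of residue degree one over $\wp$.
\item We have $\delta(F_0/K)\le rn\deg\infty$.
\item Suppose that $\Fl$ splits completely in $F_0$, say $\Fl\CO=\FL_1\cdots\FL_s$, and let
$\varpi_j\in k_\Fl$ be the residue of $\varpi$ at $\FL_j$. Then
\[
P_\Fp(X)\;\equiv\;\prod_{j=1}^s\bigl(X-\varpi_j^{1/p^i}\bigr)^{p^i}\pmod\Fl .
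\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $P_\Fp(0)$ generates the prime $\wp$. So $P_\Fp$ is not a proper power,
and it is the minimal polynomial of $\pi_\Fp$. Therefore $F_0=K(\varpi)$ and
$P_\Fp(X)=Q(X^{p^i})$, where $Q$ is the minimal polynomial of $\varpi$. The norm of
$\varpi$ is $\pm P_\Fp(0)$. Thus the ideal $\varpi\CO$ has norm $\wp$, which proves (a).

(b) Let $D\in A\smallsetminus\{0\}$ be the discriminant of $Q$. At a finite place $v$ of
$K$ the discriminant of $F_0/K$ has order at most $\ord_vD$. By (a) the divisor of zeros
of $\varpi$ has degree $n$, so its pole has order at most $n$. If $z\in K$ is a uniformizer
at $\infty$, then $z^n\varpi$ is integral at $\infty$. So at $\infty$ the discriminant of
$F_0/K$ has order at most $ns(s-1)+\ord_\infty D$. The divisor of $D$ has degree zero, and
summing over all places gives $s\,\delta(F_0/K)\le ns(s-1)\deg\infty$.

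(c) The polynomial $Q$ is the characteristic polynomial of multiplication by $\varpi$ on
$\CO$, and $\CO/\Fl\CO=k_\Fl^s$.
\end{proof}

\begin{lemma}\label{LemSplit}
There is a constant $c_1\ge1$ with the following property. Let $\Fp$ and $F$ be as in
Lemma~\ref{LemPrim}, and let $e$ be a positive multiple of $r!$ with $q^e\ge c_1n^2$. Then
at least $q^e/(2\,r!\,e)$ primes of $A$ of degree $e$ split completely in the Galois closure
$\widetilde F$ of $F_0/K$.
\end{lemma}

\begin{proof}
The degree $[\widetilde F:K]$ divides $r!$, so the constant field of $\widetilde F$ embeds
into $\BF_{q^e}$. By Lemmas~\ref{LemPrim}~(b) and \ref{LemDelta} we have
$\delta(\widetilde F/K)\ll n$ and $g_{\widetilde F}\ll n$. By Weil's bound the curve of
$\widetilde F$ has at least $q^e-O(nq^{e/2})$ points over $\BF_{q^e}$. These map to
$C(\BF_{q^e})$ with fibers of cardinality at most $r!$.

We discard the $O(n)$ points which lie above $\infty$ or above a ramified place, and the
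$O(q^{e/2})$ points which lie above a place of degree less than $e$. If $c_1$ is large
enough, at least $q^e/2$ points remain. Each of them defines a place of $\widetilde F$
which is unramified and of residue degree one over a prime of $A$ of degree $e$. Such a
prime splits completely, and it lies below at most $r!\,e$ of the points.
\end{proof}

\section{Torsion Fields}\label{SectTors}

We need two properties of the fields $L_\Fl:=L(\phi[\Fl])$: their Galois groups are large
and their ramification is small. The first comes from the theorem of Pink and R\"utsche
\cite[Thm.~0.1]{PR}. It states that, under our hypotheses on $\phi$, the image of $G_L$ in
$\prod_\Fl\GL_r(A_\Fl)$ is open. In particular $\rho_\Fl$ is surjective for almost all $\Fl$.

\begin{Def}
A prime $\Fl$ of $A$ is \emph{admissible} if $\rho_\Fl$ is surjective, all places of $L$
above $\Fl$ are good, and $\#k_\Fl>\max\{3,r!\}$.
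\end{Def}

All but finitely many primes are admissible.

\begin{lemma}\label{LemSL}
Let $\Fl$ be admissible, let $L'/L$ be separable of degree at most $r$, and let $\psi$ be a
continuous homomorphism from $G_{L'}$ to a finite abelian group. Then
\[
\SL_r(k_\Fl)\;\subset\;\rho_\Fl\bigl(G_{L'}^0\cap\ker\psi\bigr).
\]
\end{lemma}

\begin{proof}
Since $\#k_\Fl>3$, the group $S=\SL_r(k_\Fl)$ is perfect and its proper normal subgroups
are central. Their index is therefore at least $\#\PSL_r(k_\Fl)\ge\#k_\Fl>r!$. The subgroup
$S\cap\rho_\Fl(G_{L'})$ has index at most $r$ in $S$. It contains a normal subgroup of
index at most $r!$, and so it equals $S$. As $S$ is perfect, it lies in the image of the
commutator subgroup of $G_{L'}$. The latter is contained in $G^0_{L'}\cap\ker\psi$.
\end{proof}

Bounds of the following type are due to Gardeyn \cite{Ga}. We include a proof in the
generality that we need.

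\begin{prop}\label{PropRam}
For admissible $\Fl$ we have $\delta(L_\Fl/L)\ll\deg\Fl$.
\end{prop}

\begin{proof}
For a place $v$ of $L$ we extend the normalized valuation of $L_v$ to $\bar L_v$. We write
$d(M/E)$ for the valuation of the different of a finite separable extension $M/E$ of
local fields inside $\bar L_v$. Since $L_\Fl/L$ is Galois,
\[
\delta(L_\Fl/L)\;=\;\sum_vd_v\deg v,\qquad d_v:=d\bigl(L_v(\phi[\Fl])/L_v\bigr).
\]
Let $a$ generate $\Fl^{h}$, where $h=\#\Cl(A)$. Then $\phi[\Fl]\subset\phi[a]$.

Suppose first that $v$ is good. The polynomial $\phi_a(X)$ has integral coefficients, its
leading coefficient is a unit, and its derivative is $a$. So
$d(L_v(\lambda)/L_v)\le v(a)$ for each of its roots $\lambda$. The $A$-module $\phi[\Fl]$
has $r$ generators, whence $d_v\le r\,v(a)$. The good places therefore contribute at most
$r\,h\,[L:K]\deg\Fl$.

It remains to bound $d_v$ independently of $\Fl$ at each of the finitely many other places.
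If $v\mid\infty$, the period lattice of $\phi$ generates a finite separable extension of
$L_v$. This extension contains all torsion points, and we are done.

Now let $v$ be finite and not good. Then $v(a)=0$, because $\Fl$ is admissible. We use Tate
uniformization \cite[\S7]{Dr}. It provides a finite separable extension $L_1/L_v$, a
Drinfeld module $\phi'$ over the valuation ring of $L_1$ with good reduction, and a finitely
generated submodule $\Lambda\subset\phi'(L_1)$ whose non-zero elements are not integral. It
also provides an entire additive power series over $L_1$ which induces an isomorphism
$\phi'(\bar L_v)/\Lambda\cong\phi(\bar L_v)$. None of these data depends on $\Fl$.

Fix non-zero generators $\lambda_1,\dots,\lambda_k$ of $\Lambda$, and choose $z_j$ with
$\phi'_a(z_j)=\lambda_j$. Since $v(a)=0$, the field $L_2:=L_1(\phi'[a])$ is unramified over
$L_1$, and the non-zero elements of $\phi'[a]$ are units. We have
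\[
L_v(\phi[a])\;\subset\;L_2(z_1,\dots,z_k).
\]
It suffices to bound $d(L_3/L_2)$ for $L_3=L_2(z)$, where $z=z_j$.

The extension $L_3/L_2$ is Galois. Its ramification index $m$ is at most the degree $D$ of
the polynomial $\phi'_a(X)$. Let $-b<0$ be the normalized valuation of $\lambda_j$ in $L_1$,
and let $\ord$ be the normalized valuation of $L_3$. As $z$ is not integral, we have
$D\ord z=-mb$, and so $\ord z\ge-b$. For $1\ne\sigma\in\Gal(L_3/L_2)$ the element
$\sigma z-z\in\phi'[a]$ is a unit. Hence
\[
\ord(\sigma z/z-1)\;=\;-\ord z\;\le\;b.
\]
On the other hand, an element $\sigma$ of the $(b+1)$-st lower ramification group satisfies
$\ord(\sigma y/y-1)\ge b+1$ for all $y\in L_3^\times$. So this group is trivial. By Hilbert's
formula \cite[IV, Prop.~4]{Se2} the different has order at most $(b+1)(m-1)$, and therefore
$d(L_3/L_2)\le b+1$.
\end{proof}

\section{The Key-Lemma}\label{SectKey}

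In this section we count the places at which the eigenvalues of Frobenius are tied to the
values of an abelian character. Fix an admissible prime $\Fl$, put $\ell=\#k_\Fl$, and let
\[
\Theta\;:=\;(k_\Fl^\times)^r/k_\Fl^\times
\]
be the group of diagonal matrices modulo scalars. Suppose that we are given
\begin{itemize}
\item a separable extension $L'/L$ of degree at most $r$,
\item a continuous homomorphism $\psi\colon G_{L'}\to\Psi$ to a finite abelian group,
\item a subgroup $H\subset\Psi\times\Theta$ and an element $\gamma\in\Psi\times\Theta$.
\end{itemize}
We let $L_\psi$ be the fixed field of $\ker\psi$. We put $u:=\#\bigl(H\cap(1\times\Theta)\bigr)$,
and we let $h$ be the order of the image of $G^0_{L'}$ in $\Psi/\pr_1(H)$.

\begin{keylemma}\label{KeyLemma}
Let $W$ be the set of places $w$ of $L'$ of degree $n$ such that
\begin{enumerate}
\item $\psi$ and $\rho_\Fl$ are unramified at $w$,
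\item the eigenvalues of $\rho_\Fl(\Frob_w)$ lie in $k_\Fl$, and
\item for some ordering $t_1,\dots,t_r$ of these eigenvalues, counted with multiplicity, the
pair $\bigl(\psi(\Frob_w),\,(t_1:\ldots:t_r)\bigr)$ lies in $\gamma H$.
\end{enumerate}
Then
\[
\#W\;\ll\;\frac{u\,x}{n\,h\,\ell^{\,r-1}}\;+\;
\ell^N\,\bigl(\deg\Fl+\delta(L_\psi/L)\bigr)\,\frac{\sqrt x}{n}\,.
\]
\end{keylemma}

\begin{proof}
Let $B\subset\GL_r(k_\Fl)$ be the group of upper triangular matrices, and let
$\theta\colon B\to\Theta$ be the homomorphism given by the diagonal. Define the extension
$E/L'$ by $G_E=G_{L'}\cap\rho_\Fl^{-1}(B)$. We have $\GL_r(k_\Fl)=\SL_r(k_\Fl)\,B$, so
Lemma~\ref{LemSL} gives
\begin{equation}\label{EqProduct}
G_{L'}\;=\;\bigl(G^0_{L'}\cap\ker\psi\bigr)\cdot G_E\,.
\end{equation}
In particular $E$ has the same constant field as $L'$. Thus
\[
c_E\ll1\qquad\text{and}\qquad[E:L]\;\le\;r\,[\GL_r(k_\Fl):B]\;\ll\;\ell^N .
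\]
Consider the homomorphism
\[
\chi\colon\;G_E\longrightarrow(\Psi\times\Theta)/H,\qquad
\sigma\longmapsto\bigl(\psi(\sigma),\,\theta(\rho_\Fl(\sigma))\bigr),
\]
and let $M$ be the fixed field of its kernel. It is abelian over $E$ and contained in
$\Omega:=L_\psi L_\Fl$. Lemma~\ref{LemDelta} and Proposition~\ref{PropRam} give
\[
\delta(M/L)\;\ll\;\deg\Fl+\delta(L_\psi/L).
\]

We first lift the places in $W$ to $E$. Let $w\in W$, and let $\sigma\in\Gal(\Omega/L')$ be
the Frobenius element of a place of $\Omega$ above $w$. A matrix whose eigenvalues lie in the
ground field can be triangularized with the eigenvalues in any prescribed order. After
multiplication by a diagonal matrix, the conjugating matrix has determinant one. By
Lemma~\ref{LemSL} it then comes from $\Gal(\Omega/L')$. So we may choose the place of
$\Omega$ such that $\rho_\Fl(\sigma)$ lies in $B$ and has diagonal $(t_1,\dots,t_r)$. Its
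decomposition group $\langle\sigma\rangle$ is then contained in $\Gal(\Omega/E)$. Hence the
place $w'$ of $E$ below it has degree $n$ and is unramified in $M$, and
$\chi(\Frob_{w'})=\chi(\sigma)=\gamma H$. Distinct places $w$ give distinct places $w'$.

Next we estimate the order $m_0$ of $\chi(G_E^0)$. Let $\Theta^1\subset\Theta$ be the image of
the diagonal matrices of determinant one. It has at least $(\ell-1)^{r-1}/r$ elements. By
Lemma~\ref{LemSL}, the group $\chi(G_E^0)$ contains the image of $1\times\Theta^1$, which has
order at least $\#\Theta^1/u$. This image lies in the kernel of the projection
\[
(\Psi\times\Theta)/H\;\longrightarrow\;\Psi/\pr_1(H).
\]
By (\ref{EqProduct}) we have $\psi(G_E^0)=\psi(G_{L'}^0)$. So the projection maps
$\chi(G_E^0)$ onto a group of order $h$, and we obtain
\[
m_0\;\ge\;\frac{h\,(\ell-1)^{r-1}}{r\,u}\,.
\]

All the places $w'$ have the same Frobenius element in $\Gal(M/E)$. The assertion now follows
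from Lemma~\ref{LemWeil}.
\end{proof}

\section{Places with a Given Frobenius Field}\label{SectMain}

We now apply the Key-Lemma to the reciprocity map of a ray class field.

\begin{thm}\label{ThmMain}
For every finite extension $F$ of $K$ and every $n\ge1$ we have
\[
\Pi(F;n)\;\ll\;\frac{x^{\,1-\frac1{r+2}}}{(h_F\,n)^{\frac r{r+2}}}\;+\;n^{r(r-1)}\sqrt x\,.
\]
The implied constant does not depend on $F$ or $n$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. By (\ref{EqImprim}) it suffices to count primitive places,
and we may assume that $F$ is the Frobenius field of at least one primitive place of degree
$n$. Then Lemmas~\ref{LemPrim} and \ref{LemSplit} apply to $F$. We keep the notation $F_0$,
$\CO$, $s$, $p^i$. Since $F_0$ has only one place above $\infty$, the units of $\CO$ are
constants, and $\#\CO^\times<q^r$.

\smallskip

\emph{Choice of $\Fl$.} Put $Y:=\sqrt x/(h_Fn)$, and let $e$ be the least positive multiple of
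$r!$ with
\begin{equation}\label{EqChoice}
q^e\;\ge\;\max\bigl\{\,c_1n^2,\;Y^{\frac2{(r-1)(r+2)}}\,\bigr\}.
\end{equation}
The second entry is at most $x^{1/4}$. For large $n$ we therefore have $e<n$, and all primes
of degree $e$ are admissible. By Lemma~\ref{LemSplit} we can choose a prime $\Fl$ of degree $e$
which splits completely in $F_0$. Put $\ell=q^e$.

\smallskip

\emph{The groups $\Psi$ and $H$.} Let $\Psi$ be the ray class group of $\CO$ modulo $\Fl\CO$.
It fits into an exact sequence
\[
\CO^\times\longrightarrow(\CO/\Fl\CO)^\times\xrightarrow{\;\beta\mapsto[\beta]\;}\Psi
\longrightarrow\Cl(\CO)\longrightarrow1,
\]
where $[\beta]$ is the class of the ideal generated by a lift of $\beta$. We identify
$(\CO/\Fl\CO)^\times$ with $(k_\Fl^\times)^s$. Let $\iota\colon(k_\Fl^\times)^s\to\Theta$ be the
homomorphism which takes the $p^i$-th root of each coordinate and repeats it $p^i$ times. We put
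\[
H\;:=\;\bigl\{\,([\beta],\iota(\beta)):\;\beta\in(\CO/\Fl\CO)^\times\,\bigr\}.
\]
Then $u\le\#\CO^\times\ll1$ and $\Psi/\pr_1(H)=\Cl(\CO)$.

\smallskip

\emph{The character $\psi$.} By class field theory the Artin map identifies $\Psi$ with the
Galois group of an abelian extension $R/F_0$. This extension is unramified outside $\Fl$, and the
place above $\infty$ splits completely in it. It is tame above $\Fl$, because $\Fl\CO$ is
squarefree. Hence $\delta(R/F_0)\le se$, and
\[
\delta(R/K)\;\le\;\delta(F_0/K)+e\;\ll\;n.
\]
The algebra $L\otimes_KF_0$ is a product of at most $r$ fields, each separable of degree at most
$r$ over $L$. Let $L'$ be one of them. It contains $F_0$, and restriction to $R$ defines
$\psi\colon G_{L'}\to\Psi$. The field $L_\psi$ is a compositum of $L$ and $R$ over $K$. So
$\delta(L_\psi/L)\ll n$ by Lemma~\ref{LemDelta}~(b).

The constant field of $R$ lies in the residue field of the place of $F_0$ above $\infty$. So the
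image of $G_{F_0}^0$ has index at most $r\deg\infty$ in $\Psi$. The image of $G^0_{L'}$ has index
at most $[L':F_0]\le[L:K]$ in that of $G_{F_0}^0$. It follows that $h\gg h_F$.

\smallskip

\emph{Comparison of the places.} Let $\Fp$ be a primitive place of degree $n$ above $\wp$, and fix
a $K$-isomorphism $K(\pi_\Fp)\cong F$. By Lemma~\ref{LemPrim}~(b) only $O(1)$ primes of degree $n$
ramify in $F_0$. So we may assume that $\wp$ is unramified. We have $\wp\ne\Fl$ because $e<n$.

By Lemma~\ref{LemPrim}~(a) the completion of $F_0$ at $\FP:=\varpi\CO$ equals $K_\wp$. The
resulting homomorphism $L\otimes_KF_0\to L_\Fp$ factors through one of the fields $L'$. It defines
a place $w$ of $L'$ of degree $n$ which lies above both $\Fp$ and $\FP$. The homomorphisms $\psi$
and $\rho_\Fl$ are unramified at $w$, and $\psi(\Frob_w)$ is the class of $\FP$. That is,
\[
\psi(\Frob_w)\;=\;[\varpi\bmod\Fl].
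\]
By Proposition~\ref{PropFinite}~(c) and Lemma~\ref{LemPrim}~(c) the eigenvalues of
$\rho_\Fl(\Frob_w)$ lie in $k_\Fl$, and in a suitable order they represent
$\iota(\varpi\bmod\Fl)$. So $w$ belongs to the set $W$ of the Key-Lemma, with $\gamma=1$.

The place $w$ determines $\Fp$. Summing the bound of the Key-Lemma over the fields $L'$, we find
\[
\Pi(F;n)\;\ll\;\frac x{n\,h_F\,\ell^{\,r-1}}+\ell^N\sqrt x\;=\;
\sqrt x\,\bigl(Y\ell^{-(r-1)}+\ell^N\bigr).
\]
By (\ref{EqChoice}) we have $Y\ell^{-(r-1)}\le Y^{r/(r+2)}$. The minimality of $e$ gives
$\ell^N\ll n^{2N}+Y^{r/(r+2)}$. This proves the theorem.
\end{proof}

Since the theorem is uniform in $F$, it also shows that many different fields occur.

\begin{cor}\label{CorDistinct}
Let $\mathcal N(n)$ be the number of $K$-isomorphism classes of Frobenius fields at good places
of degree $n$. For all large multiples $n$ of $c_L$ we have
\[
\mathcal N(n)\;\gg\;\bigl(x/n^2\bigr)^{\frac1{r+2}}.
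\]
\end{cor}

\begin{proof}
There are $\gg x/n$ good places of degree $n$. By Theorem~\ref{ThmMain} each field accounts for
$\ll x^{(r+1)/(r+2)}n^{-r/(r+2)}$ of them.
\end{proof}

\begin{question}
Our exponent tends to $1$ as $r$ grows, although a prescribed field imposes more conditions on
$P_\Fp$ in higher rank. Is there a constant $\eta<1$, independent of $r$, such that
$\Pi(F;n)\ll x^\eta$ for all $\phi$ as above?
\end{question}

\section{Supersingular Places}\label{SectSS}

At supersingular places the Frobenius field varies, but the ratios of the eigenvalues of Frobenius
lie in a fixed finite set. No single prime $\Fl$ splits in all the fields which occur, so we
average over $\Fl$. This device is used for elliptic curves in \cite{MMS}.

\begin{thm}\label{ThmSS}
The number of good places of degree $n$ at which $\phi$ has supersingular reduction is
\[
\ll\;x^{\,1-\frac1{r+2}}\;n^{-\frac r{r+2}}\,.
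\]
\end{thm}

\begin{proof}
We may assume that $n$ is large. By (\ref{EqImprim}) it suffices to bound the cardinality of the
set $\Sigma$ of primitive supersingular places of degree $n$. Define $e$ by (\ref{EqChoice}) with
$Y=\sqrt x/n$, and put $\ell=q^e$. As before, $e<n$ and all primes of degree $e$ are admissible.

For a prime $\Fl$ of degree $e$, let $\Sigma_\Fl$ be the set of those $\Fp\in\Sigma$ for which
$\Fl$ splits completely in the field $\widetilde F$ of Lemma~\ref{LemSplit}. Let
$\Fp\in\Sigma_\Fl$. By Proposition~\ref{PropFinite}~(d) a power of $\varpi$ lies in $A$. So the
ratio of any two conjugates of $\varpi$ is a root of unity in $\widetilde F$, and its order divides
$m:=q^{r!}-1$. We reduce modulo a prime of $\widetilde F$ above $\Fl$ and use
Lemma~\ref{LemPrim}~(c). This shows that the eigenvalues of $\rho_\Fl(\Frob_\Fp)$ lie in $k_\Fl$ and
that their ratios are $m$-th roots of unity. Hence they represent one of at most $m^{r-1}$ elements
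$\gamma\in\Theta$.

For each such $\gamma$ we apply the Key-Lemma with $L'=L$ and with $\Psi$ and $H$ trivial. For
large $n$ this gives
\[
\#\Sigma_\Fl\;\ll\;\sqrt x\,\bigl(Y\ell^{-(r-1)}+\ell^N\bigr)\;\ll\;\sqrt x\;Y^{\frac r{r+2}}.
\]
There are $\ll q^e/e$ primes $\Fl$ of degree $e$. By Lemma~\ref{LemSplit} every $\Fp\in\Sigma$ lies
in $\Sigma_\Fl$ for at least $q^e/(2\,r!\,e)$ of them. Therefore
$\#\Sigma\ll\max_\Fl\#\Sigma_\Fl$, and the theorem follows.
\end{proof}

\begin{remark}
For $r=2$ the exponent $3/4$ in Theorem~\ref{ThmSS} is already given by \cite{Zy2}. The improvement
concerns $r\ge3$, where for instance $8/9$ is replaced by $4/5$ in rank three.
\end{remark}

\section{An Example}\label{SectEx}

Let $q$ be odd, $A=\BF_q[T]$, $L=K$ and $r=2$. This is the setting of \cite{CD2}. Here the fields
with small class number are easily counted, and the exponent $1/4$ of Corollary~\ref{CorDistinct}
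can be improved.

\begin{prop}
Let $D\in A$ be squarefree and not a square. Then
\[
\Pi\bigl(K(\sqrt D);n\bigr)\;\ll\;q^{(3n-\deg D)/4}+n^2q^{n/2}.
\]
Moreover $\mathcal N(n)\gg q^{n/3}\,n^{-4/3}$ for all large $n$.
\end{prop}

\begin{proof}
Put $F=K(\sqrt D)$ and $j=\deg D$. By (\ref{EqImprim}) we may assume that $F$ occurs at a primitive
place of degree $n$. Then $j\ll n$ by Lemma~\ref{LemPrim}~(b).

By \cite{LM} the Jacobian of a curve of genus $g\ge1$ over $\BF_q$ has at least
\[
q^{g-1}\,\frac{(q-1)^2}{(q+1)(g+1)}
\]
rational points. Since $F$ has only one place above $\infty$, its divisor class group of degree zero
embeds into $\Cl(\CO)$. We have $g_F\ge j/2-1$, and hence $h_F\,n\gg q^{j/2}$; for $j\le2$ this is
trivial. The first assertion now follows from Theorem~\ref{ThmMain}.

For each $j$ there are at most $2q^j$ fields $K(\sqrt D)$ with $\deg D=j$. So the sum of
$q^{-\deg D/4}$ over any $\mathcal N$ distinct quadratic fields is $\ll\mathcal N^{3/4}$. For large
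$n$ there are $\gg x/n$ good places of degree $n$. All of them are primitive, so their Frobenius
fields are quadratic. Summing the first assertion over the fields which occur, we obtain
\[
x/n\;\ll\;x^{3/4}\,\mathcal N(n)^{3/4}+n^2\sqrt x\;\mathcal N(n).
\]
This implies the second assertion.
\end{proof}

\appendix

\section{Review of Differents and Weil's Bound}

All fields in this appendix are finite extensions of $K$ or completions of such fields. The material
is standard; cf.~\cite[Chaps.~III, IV]{Se2} and \cite[Chaps.~3, 4, 6]{FJ}.

\subsection{Differents}

The different is multiplicative in towers. If $M/E$ is a finite separable extension of local fields
and $E'/E$ is any finite extension, then the different of $ME'/E'$ divides that of $M/E$. Indeed,
write $\CO_M=\CO_E[\alpha]$, and let $f$ and $f_1$ be the minimal polynomials of $\alpha$ over $E$ and
$E'$. The different of $ME'/E'$ divides $f_1'(\alpha)$. This element divides $f'(\alpha)$, which
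generates the different of $M/E$. In particular the different of a compositum divides the product of
the differents. Summing over all places and using the Hurwitz formula, one obtains the following
rules.

\begin{lemma}\label{LemDelta}
Let $M/E$ be a finite separable extension of global fields.
\begin{enumerate}
\item For $E\subset E'\subset M$ we have $\delta(M/E)=\delta(E'/E)+\delta(M/E')/[E':E]$.
\item For every finite extension $E'/E$ we have $\delta(ME'/E')\le[E':E]\,\delta(M/E)$.
\item If $M'/E$ is finite and separable, then $\delta(MM'/E)\le\delta(M/E)+\delta(M'/E)$.
\item We have $c_M(2g_M-2)=[M:E]\,\bigl(c_E(2g_E-2)+\delta(M/E)\bigr)$.
\end{enumerate}
\end{lemma}

\subsection{Places with a Given Frobenius Element}

Weil's bound states that the number of rational points on a smooth, projective, geometrically
irreducible curve of genus $g$ over $\BF_x$ differs from $x+1$ by at most $2g\sqrt x$. We combine it
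with the usual twist by a constant field extension.

\begin{lemma}\label{LemWeil}
Let $E/L$ be finite and separable, let $M/E$ be finite and abelian, and let $m_0$ be the order of the
image of $G_E^0$ in $\Gal(M/E)$. For $\sigma\in\Gal(M/E)$, the number of places of $E$ of degree $n$
which are unramified in $M$ and have Frobenius element $\sigma$ is at most
\[
\frac1n\left(\frac{c_E\,(\sqrt x+1)^2}{m_0}\;+\;
[E:L]\,\bigl(c_L(2g_L-2)+\delta(M/L)\bigr)\sqrt x\right),
\]
provided that there is at least one such place.
\end{lemma}

\begin{proof}
Let $w$ be such a place. Then $c_E$ divides $n$. Put $m=[M:E]$ and $k'=\BF_{x^m}$. The field $k'$
contains the constants of $M$, and $M':=Mk'$ is abelian over $E$. The Frobenius element $\sigma'$ of
$w$ in $\Gal(M'/E)$ acts as $\sigma$ on $M$ and as the $x$-th power map on $k'$. So it does not depend
on $w$, it has order $m$, and the group which it generates acts faithfully on $k'$.

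Let $Z$ be the fixed field of $\sigma'$. Its constant field is $\BF_x$, and $Zk'=M'$. Hence $g_Z=g_M$
and $[Z:E]=m_0\,n/c_E$. Every place $w$ under consideration splits completely in $Z$, and so gives
$[Z:E]$ places of $Z$ which are rational over $\BF_x$. By Weil's bound the number of places $w$ is at
most
\[
\frac{c_E}{n\,m_0}\,\Bigl((\sqrt x+1)^2+(2g_M-2)\sqrt x\Bigr).
\]
Finally $m_0=[M:E]\,c_E/c_M$, and so Lemma~\ref{LemDelta}~(d) gives
\[
c_E\,(2g_M-2)/m_0\;=\;[E:L]\,\bigl(c_L(2g_L-2)+\delta(M/L)\bigr).\qedhere
\]
\end{proof}

\end{document}
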